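\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\A{\mathbb{A}}
\def\bs{\backslash}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\level}{level}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
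\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tsigma}{\widetilde{\sigma}}
\newcommand{\htau}{\widehat{\tau}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bJ}{\mathbf{J}}

\begin{document}

\title[The geometric side of the twisted trace formula]
{An elementary proof of the continuity of the geometric side of the twisted trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wakatsuki proved that the geometric side of the twisted trace formula, expanded by coarse or by refined classes, is continuous on the space of test functions with integrable derivatives.
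He also approximated it by an explicit main term, with an error $O((1+\|T\|)^re^{-d(T)})$ depending polynomially on the level.
We give a short proof of these results in full.
A counting argument on Bruhat cells replaces the intertwining operators, Mellin inversion and spherical functions of the earlier proofs, and the alternating sums are treated two terms at a time.
The untwisted theorem of Finis--Lapid is included as a special case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The geometric side of Arthur's trace formula \cite{Art78} and of its twisted version \cite{LW13} was first defined for compactly supported test functions.
Analytic applications often call for a larger class, such as the functions whose derivatives are all integrable.
Finis and Lapid \cite{FL11,FL16} extended the untwisted geometric side to this class.
Parab \cite{Par19} treated the twisted case for truncation parameters on a line, subject to his root cone lemma.
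Wakatsuki \cite{Wak26} removed both conditions and corrected the main term of the approximation estimate.
For the spectral side of the twisted formula, see \cite{MW26}.
All of these proofs for the geometric side express the contribution of a Bruhat cell through Mellin inversion and then use the analytic continuation and growth of global intertwining operators.
The purpose of this paper is to prove Wakatsuki's theorem by elementary means.

Let $G$ be the identity component of a reductive group over $\Q$, and let $\tG$ be a component with a rational point.
Let $\cO$ be the set of refined classes in $\tG(\Q)$, and let $k_\fo^T$ and $m_\fo^T$ be the truncated kernel and the main kernel of $\fo\in\cO$ (see \S~\ref{sec:kernels}).
The result is Theorem~\ref{thm:main}, which contains \cite[Theorems~4.1 and~5.1]{Wak26}.
For a right-$K_0$-invariant test function $f$, it states that the expansion $J^{T,\tG}(f)=\sum_\fo J_\fo^{T,\tG}(f)$ converges absolutely, that its terms are polynomials in $T$ with continuous and summable coefficients, and that
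\[
 \sum_{\fo\in\cO}\int_{G(\Q)\bs G(\A)^1}|k_\fo^T(x,f)-m_\fo^T(x,f)|\,dx
 \ll \level(K_0)^s(1+\|T\|)^re^{-d(T)}\|f\|_m .
\]
We obtain this for every $T$ in the range of Arthur's partition formula, with $m=\dim G(\R)^1+1$ and with $r$ equal to the semisimple $\Q$-rank of $G$.

The proof consists of two estimates.
Let $\theta$ be the twisting automorphism.
For a $\theta$-stable standard parabolic subgroup $P$, we collect the kernels of all the classes into one function $\bK_P$ with values in $\ell^1(\cO)$.
Write $\langle\cdot\rangle_H$ for the integral over the points of height $H$ in a Siegel set.
Up to a seminorm of $f$, we show that
\begin{equation}\label{eq:two}
 \langle|\bK_P|\rangle_H\ll e^{-\varepsilon\|H-\theta H\|},\qquad
 \langle|\bK_{P'}-\bK_P|\rangle_H\ll
 \exp\Bigl(-\min_{\alpha\in\Delta^{P'}\setminus\Delta^P}\alpha(H)\Bigr)
 \quad(P\subsetneq P').
\end{equation}
The main point is Lemma~\ref{lem:count}.
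The mean number of points of a Bruhat cell at height $H$ is related to the mean number at height $0$ by an exact scaling law, and the latter number is bounded because $G(\Q)$ is discrete.
The twist is then handled by Markov's inequality and the identity $\rho(H-\theta H)=0$.
The theorem follows on taking, at each $H$, the best of the bounds \eqref{eq:two}.
In particular, we need no substitute for the root cone lemma, no Abel transform, no descent of test functions to Levi subsets, and no prior knowledge of the compactly supported case.

Several ingredients come from earlier work.
The decomposition of the truncated kernel and the geometry of the resulting regions go back to Arthur \cite{Art78}, and to \cite{LW13} in the twisted case.
The kernels attached to induced classes were introduced by Chaudouard--Laumon \cite{CL16} and Hoffmann \cite{Hof16}, and the main kernel $m_\fo^T$ is Wakatsuki's.
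From \cite{FL11,FL16} we take the use of Sobolev inequalities, the unfolding of Bruhat cells, and the idea that non-generic elements contribute little because they lie on a hypersurface of bounded degree.
We construct this hypersurface from minors, as in \cite[\S2]{Cha18} and \cite[Lemma~5.3]{Wak26}.
For Schwartz functions on Lie algebras, Chaudouard \cite[\S3]{Cha18} already estimates the alternating sum one root at a time.
The second bound in \eqref{eq:two} is modelled on the approximation by constant terms used for relative trace formulas in \cite{BPCZ22,BLX}.
To our knowledge, the arguments for Lemma~\ref{lem:count} and Proposition~\ref{prop:cell} are new in this context.
No estimate from the papers just listed is assumed.

Section~\ref{sec:prelim} contains the definitions and the standard facts that we quote.
The two bounds \eqref{eq:two} are proved in \S~\ref{sec:cells} and \S~\ref{sec:difference}, and the theorem is stated and deduced from them in \S~\ref{sec:main}.

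\section{Preliminaries}\label{sec:prelim}

Implied constants depend only on the data fixed in this section and on any subscripts shown.
They never depend on $K_0$, $f$, $T$ or $H$.

\subsection{Algebraic groups}

We work with the following objects.
\begin{itemize}
\item $G'$ is a reductive group over $\Q$ with identity component $G$, and $\tG$ is a component of $G'$ with $\tG(\Q)\neq\emptyset$.
\item $P_0=M_0N_0$ is a minimal parabolic $\Q$-subgroup of $G$, and $T_0$ is the maximal split torus in the center of $M_0$.
\item $W$ is the Weyl group of $(G,T_0)$, and $n_w\in G(\Q)$ represents $w\in W$.
\item $\delta\in\tG(\Q)$ normalizes $P_0$ and $M_0$. We put $\theta(g)\coloneqq\delta g\delta^{-1}$ and $\tG(\A)^1\coloneqq G(\A)^1\delta$.
\item $K$ is a maximal compact subgroup of $G(\A)$, admissible relative to $M_0$ in the sense of \cite[\S1]{Art81}. It need not be $\theta$-stable.
\end{itemize}
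All parabolic subgroups $P=M_PN_P$ are standard.
We call $P$ \emph{stable} if $\theta(P)=P$, and then put $\tP\coloneqq P\delta$ and $\tM_P\coloneqq M_P\delta$.

\subsection{Roots and weights}

Put $\fa\coloneqq\fa_{M_0}^G$, and let $H_0\colon G(\A)\to\fa$ be the height map of the Iwasawa decomposition $G(\A)=P_0(\A)K$; see \cite[\S\S4--5]{Art05}.
For $H\in\fa$, let $e^H$ be the element of height $H$ in $T_0(\R)^\circ\cap G(\A)^1$.
Let $\Delta$ be the set of simple roots and $\rho$ the half-sum of the positive roots, counted with multiplicity.
The automorphism $\theta$ acts on $\fa$ with finite order, permutes $\Delta$, and fixes $\rho$.
We fix a $\theta$-invariant and $W$-invariant Euclidean norm on $\fa$.
Put $d(T)\coloneqq\min_{\alpha\in\Delta}\alpha(T)$, which is $+\infty$ if $\Delta=\emptyset$.

Let $\Delta^P\subset\Delta$ be the set of simple roots of $M_P$.
We write $H=H^P+H_P$ according to $\fa=\fa_0^P\oplus\fa_P^G$, where $\fa_0^P$ is spanned by the coroots of $\Delta^P$ and $\fa_P^G$ is the common kernel of $\Delta^P$.
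The weights $\varpi_\alpha^P$ $(\alpha\in\Delta^P)$ vanish on $\fa_P^G$ and are dual to these coroots.
Put $\rho_P(H)\coloneqq\rho(H_P)$.
For $\alpha\in\Delta$, we write $\rho_\alpha$ for $\rho_P$ when $\Delta^P=\Delta\setminus\{\alpha\}$.
Let $\Delta_w\subset\Delta$ be the support of a reduced expression of $w\in W$, so that $n_w\in P(\Q)$ if and only if $\Delta_w\subset\Delta^P$.
The following facts on root systems are standard.
\begin{itemize}
\item[(R1)] We have $\alpha(\beta^\vee)\le0$ for distinct $\alpha,\beta\in\Delta$.
Each $\varpi_\alpha^P$ is a nonnegative combination of $\Delta^P$ in which $\alpha$ has a positive coefficient.
\item[(R2)] The form $\rho-\rho_P$ is a combination of $\Delta^P$, and $\rho_P$ is a combination of the $\varpi_\alpha^G$ with $\alpha\notin\Delta^P$, all coefficients being positive.
In particular, $\rho_\alpha\in\R_{>0}\varpi_\alpha^G$.
\item[(R3)] We have $\rho-w\rho=\sum_{\alpha\in\Delta_w}c_\alpha\alpha$ with integers $c_\alpha\ge1$.
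\end{itemize}
We shall repeatedly use an obvious principle. For fixed $b_1,\dots,b_k\ge0$ and any $Z\ge0$,
\begin{equation}\label{eq:principle}
 \max_i t_i\le O(Z)\ \text{ and }\ \sum_i b_it_i\ge-O(Z)
 \quad\Longrightarrow\quad t_i=O(Z)\ \text{ whenever }b_i>0 .
\end{equation}

The letter $\omega$ always denotes a $\theta$-orbit in $\Delta$.
For stable $P\subset S$ and $\omega\subset\Delta^S$, put
\[
 \omega^\vee\coloneqq\sum_{\alpha\in\omega}\alpha^\vee,\qquad
 \varpi_\omega^S\coloneqq\frac1{|\omega|}\sum_{\alpha\in\omega}\varpi_\alpha^S,\qquad
 a_P^S\coloneqq\#\{\text{orbits in }\Delta^S\setminus\Delta^P\}.
\]
Let $\fa_{\tS}^{\tG}$ be the space of $\theta$-fixed vectors in $\fa_S^G$, and let $H_{\tS}$ be the orthogonal projection of $H$ to it.

\subsection{Measures}

The group $K$ has volume one, and so does $[N]\coloneqq N(\Q)\bs N(\A)$ for every unipotent group $N$.
We fix a Haar measure on $G(\A)^1$ and transport it to $\tG(\A)^1$.
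It is preserved by $\theta$, since a power of $\theta$ is inner.
Put $P_0(\A)^1\coloneqq N_0(\A)M_0(\A)^1$, in which $P_0(\Q)$ is cocompact.
For a left-$P_0(\Q)$-invariant function $\Phi\ge0$ on $G(\A)^1$, define
\[
 \langle\Phi\rangle_H\coloneqq e^{-2\rho(H)}
 \int_K\int_{M_0(\Q)\bs M_0(\A)^1}\int_{[N_0]}\Phi(ule^Hk)\,du\,dl\,dk .
\]
We normalize $dl$ so that $\int_{P_0(\Q)\bs G(\A)^1}\Phi(x)\,dx=\int_\fa\langle\Phi\rangle_H\,dH$.

If a continuous function $\psi$ on $G(\A)$ transforms on the left by the modular character of a parabolic subgroup, then $\int_K\psi(ky)\,dk$ is independent of $y$.
This is a standard consequence of the Iwasawa integration formula.
Applying it to the subgroup $\theta(P)$, the function $\psi(y)=e^{2\rho_P(H_0(\delta^{-1}y\delta))}$ and $y=g\delta^{-1}$, we obtain, for every $P$,
\begin{equation}\label{eq:mass}
 \int_Ke^{2\rho_P(H_0(\delta^{-1}kg))}\,dk\ll1\qquad(g\in\tG(\A)^1).
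\end{equation}

\subsection{Siegel sets and truncation functions}

For a constant $c_0>0$, put
\[
 \fa_+^P\coloneqq\{H\in\fa\mid\alpha(H)>-c_0\ \text{for all }\alpha\in\Delta^P\}.
\]
By reduction theory, we may fix $c_0$ so that every $P(\Q)$-orbit in $G(\A)^1$ contains a point with height in $\fa_+^P$.
Thus, for left-$P(\Q)$-invariant $\Phi\ge0$,
\begin{equation}\label{eq:siegel}
 \int_{P(\Q)\bs G(\A)^1}\Phi(x)\,dx\le\int_{\fa_+^P}\langle\Phi\rangle_H\,dH .
\end{equation}
Fix a compact set $\Omega_P\subset P_0(\A)^1\cap M_P(\A)$ with $P_0(\A)^1=P_0(\Q)N_P(\A)\Omega_P$.
The sets $e^{-H}\Omega_Pe^H$ with $H\in\fa_+^P$ lie in a single compact set, because the positive roots of $M_P$ are bounded below on $\fa_+^P$.

We use the following characteristic functions, where $Q\subset P$ in the second line and $P\subset S$ are stable in the third:
\begin{align*}
 F^Q(x,T)=1&\iff\varpi_\alpha^Q(H_0(\xi x)-T)\le0\ \text{ for all }\xi\in Q(\Q),\ \alpha\in\Delta^Q,\\
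 \tau_Q^P(H)=1&\iff\alpha(H_Q)>0\ \text{ for all }\alpha\in\Delta^P\setminus\Delta^Q,\\
 \htau_{\tP}^{\tS}(H)=1&\iff\varpi_\omega^S(H)>0\ \text{ for all }\omega\subset\Delta^S\setminus\Delta^P.
\end{align*}
Arthur's partition formula (\cite[Lemma~6.4]{Art78}, in the form of \cite[\S2.1]{FL16}) provides $d_0>0$ such that, for all $P$ and $x$,
\begin{equation}\label{eq:partition}
 \sum_{Q\subset P}\ \sum_{\xi\in Q(\Q)\bs P(\Q)}F^Q(\xi x,T)\,\tau_Q^P(H_0(\xi x)-T)=1\qquad(d(T)>d_0).
\end{equation}
We assume $d(T)>d_0$ from now on.

Let $Q^+$ be the smallest stable parabolic subgroup containing $Q$, and $R^-$ the largest one contained in $R$.
Suppose that $S$ is stable, $Q\subset R\subset S$ and $Q^+\subset R^-$.
Let $\tsigma_Q^{R,S}$ be the characteristic function of the set of $H$ such that
\[
 \tau_Q^R(H)=1,\qquad
 \alpha(H_Q)\le0\quad(\alpha\in\Delta^S\setminus\Delta^R),\qquad
 \htau_{\tR^-}^{\tS}(H)=1 .
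\]
This is the function $\tsigma_Q^R$ of \cite[\S2.11]{LW13} for the twisted space $\tM_S$.
By \cite[Lemmes~2.11.3 and~2.11.5]{LW13}, one may replace $R^-$ in the last condition by any stable $P$ between $Q$ and $R$, and hence
\begin{equation}\label{eq:sigma}
 \sum_{R:\,P\subset R\subset S}\tsigma_Q^{R,S}=\tau_Q^P\,\htau_{\tP}^{\tS}
 \qquad(Q\subset P\subset S,\ P\text{ stable}).
\end{equation}

\subsection{Test functions and levels}

Let $\cB_j$ be the set of ordered monomials of degree at most $j$ in a fixed basis of $\Lie(G(\R)^1)$, where $G(\R)^1=G(\R)\cap G(\A)^1$.
They act by right differentiation $f\mapsto f*X$.
For an open compact subgroup $K_0\subset G(\A_f)$, let $\cC(\tG(\A)^1;K_0)$ be the Fr\'echet space of smooth right-$K_0$-invariant functions on $\tG(\A)^1$ for which all the norms
\[
 \|f\|_j\coloneqq\sum_{X\in\cB_j}\|f*X\|_{L^1(\tG(\A)^1)}
\]
are finite.
Fix a faithful rational representation $\iota\colon G'\to\GL(E)$ and a lattice $\Lambda\subset E$, and put $\widehat\Lambda=\Lambda\otimes\widehat\Z$.
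Let $K(n)$ be the group of $g\in G(\A_f)$ such that $\iota(g)$ lies in $\GL(\widehat\Lambda)$ and is congruent to $1$ modulo $n$.
Then $\level(K_0)$ is the least $n$ with $K(n)\subset K_0$.

For the rest of the paper, let $f\in\cC(\tG(\A)^1;K_0)$, and put
\[
 L\coloneqq\level(K_0),\qquad m\coloneqq\dim G(\R)^1+1,\qquad
 s_0\coloneqq(\dim E)^2,\qquad \nu(f)\coloneqq L^{s_0}\|f\|_m .
\]
For a compact set $C\subset G(\A)^1$ containing $1$, define the majorant
\[
 f_C(g)\coloneqq\sup_{c\in C}\sum_{X\in\cB_1}|(f*X)(gc)| .
\]
Note that $|f|\le f_C$, and that $f_C(gc')\le f_{C'C}(g)$ for $c'\in C'$.

\begin{lemma}\label{lem:sobolev}
We have $\|f_C\|_{L^1}\ll_C\nu(f)$.
Moreover, $\sum_{\gamma\in\tG(\Q)}|f(x^{-1}\gamma y)|$ is bounded for $x\in G(\A)^1$ and $y$ in a compact subset of $G(\A)^1$.
\end{lemma}

\begin{proof}
Let $U$ be a compact neighborhood of $1$ in $G(\R)^1$.
The local Sobolev inequality states that $|h(1)|\ll\sum_{X\in\cB_{m-1}}\int_U|h*X|$ for smooth $h$ on $G(\R)^1$.
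Since $f$ is right-$K(L)$-invariant and $[K(1):K(L)]\le L^{s_0}$, it gives
\[
 f_C(g)\ll L^{s_0}\sum_{X\in\cB_m}\int_{CUK(1)}|(f*X)(gu)|\,du .
\]
Integration over $g$ proves the first assertion.
For the second, let $U'$ be a compact neighborhood of $1$ in $G(\A)^1$ whose left $G(\Q)$-translates are disjoint.
If $U'^{-1}y\subset C$, then $\vol(U')|f(x^{-1}\gamma y)|\le\int_{U'}f_C(x^{-1}\gamma u)\,du$, and the sum of these integrals is at most $\|f_C\|_{L^1}$.
\end{proof}

\subsection{Kernel functions}\label{sec:kernels}

A \emph{coarse class} in $\tG(\Q)$ consists of the elements $\gamma$ whose semisimple part $\gamma_s$ lies in a given $G(\Q)$-conjugacy class.
A \emph{refined class} is a nonempty intersection of a coarse class with a geometric class, that is, with a $G(\overline\Q)$-conjugacy class.
Let $\cO$ be the set of refined classes.
The next lemma is well known.

\begin{lemma}\label{lem:induction}
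Let $P$ be stable and $\gamma\in\tP(\Q)$.
Then $\gamma N_P(\Q)$ lies in one coarse class, and exactly one geometric class $\cI_P(\gamma)$ meets $\gamma N_P$ in a dense open subset.
\end{lemma}

\begin{proof}
We may assume $\gamma\in\tM_P(\Q)$.
The group generated by $\tP$ is the semidirect product of $N_P$ and the reductive group generated by $\tM_P$.
Let $F$ be $\Q$ or $\overline\Q$.
By Mostow's theorem \cite[Theorem~7.1]{Mos56}, every reductive $F$-subgroup of this product, connected or not, is $N_P(F)$-conjugate to a subgroup of the reductive factor.
For $z\in\gamma N_P(F)$, we apply this to the Zariski closure of the group generated by $z_s$, and find that $z_s$ is $N_P(F)$-conjugate to its projection $\gamma_s$.
The case $F=\Q$ gives the first assertion.
Since the reductive group $Z_G(\gamma_s)^\circ$ has finitely many unipotent classes, the case $F=\overline\Q$ shows that finitely many geometric classes cover $\gamma N_P$.
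They are locally closed and $\gamma N_P$ is irreducible, so the second assertion follows.
\end{proof}

Rational points are dense in $\gamma N_P$.
Those in $\cI_P(\gamma)$ lie in a single refined class, the \emph{induced class} $I_P(\gamma)$, which depends only on the coset $\gamma N_P(\Q)$.
Let $\mathbf e(\fo)$ be the unit vector of $\ell^1(\cO)$ at $\fo$, and let $|\cdot|$ denote the norm of $\ell^1(\cO)$.
For stable $P$ and $S$, and $x\in G(\A)^1$, put
\begin{align*}
 \bK_P(x)&\coloneqq\sum_{\gamma\in\tM_P(\Q)}\mathbf e(I_P(\gamma))\int_{N_P(\A)}f(x^{-1}\gamma nx)\,dn,\\
 \bk_S^T(x)&\coloneqq\sum_{\substack{P\subset S\\P\text{ stable}}}(-1)^{a_P^S}
   \sum_{\xi\in P(\Q)\bs S(\Q)}\htau_{\tP}^{\tS}(H_0(\xi x)-T)\,\bK_P(\xi x).
\end{align*}
The first expression converges absolutely by Lemma~\ref{lem:sobolev}, and it is left-$P(\Q)N_P(\A)$-invariant.
In the second, the factor $\htau_{\tP}^{\tS}$ vanishes for all but finitely many $\xi$ \cite[Lemme~3.7.2]{LW13}.
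Inserting \eqref{eq:partition} and then \eqref{eq:sigma}, we obtain
\begin{equation}\label{eq:decomposition}
 \bk_S^T=\sum_{\substack{Q\subset R\subset S\\Q^+\subset R^-}}\bB_{Q,R,S}^T,
\end{equation}
where
\begin{align*}
 \bB_{Q,R,S}^T(x)&\coloneqq\sum_{\xi\in Q(\Q)\bs S(\Q)}F^Q(\xi x,T)\,\tsigma_Q^{R,S}(H_0(\xi x)-T)\,\bK_{Q,R,S}(\xi x),\\
 \bK_{Q,R,S}&\coloneqq\sum_{\substack{Q\subset P\subset R\\P\text{ stable}}}(-1)^{a_P^S}\,\bK_P .
\end{align*}
The \emph{truncated kernel} $k_\fo^T(x,f)$ is the $\fo$-component of $\bk_G^T(x)$.
The \emph{main kernel} $m_\fo^T(x,f)$ is the $\fo$-component of $\sum_{Q^+=R^-}\bB_{Q,R,G}^T(x)$.
These are the kernels of \cite[\S5.1]{Wak26}.
Summing over the refined classes in a coarse class gives the kernels of that coarse class, and $k^T\coloneqq\sum_\fo k_\fo^T$ is the full truncated kernel.
The case $S\neq G$ is needed only for the polynomial dependence on $T$.

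\section{On the decay of the contributions of the Bruhat cells}\label{sec:cells}

\subsection{Two lemmas}

For $H\in\fa$, $w\in W$ and $z\in G(\A)^1$, put
\begin{align*}
 \Xi_H&\coloneqq\{y\in G(\A)^1\mid\|H_0(y)-H\|\le1\}=e^H\,\Xi_0,\\
 \cN_w(z,H)&\coloneqq\#\{\gamma\in P_0(\Q)\bs P_0(\Q)n_wP_0(\Q)\mid\gamma z\in\Xi_H\},\\
 v_w(z,H)&\coloneqq\int_{[N_0]}\cN_w(uz,H)\,du .
\end{align*}

\begin{lemma}\label{lem:count}
We have $v_w(z,H)\ll e^{-(\rho-w\rho)(H)}$, uniformly in $z\in G(\A)^1$ and $H\in\fa$.
\end{lemma}

\begin{proof}
Write $\Xi_0=P_0(\Q)\Omega$ with $\Omega$ compact.
If $\gamma z$ and $\gamma'z$ lie in $\Omega$, then $\gamma'\gamma^{-1}\in\Omega\Omega^{-1}$.
Hence $\cN_w(z,0)\le\#(G(\Q)\cap\Omega\Omega^{-1})$ for all $z$, which settles the case $H=0$.

Let $N_w\coloneqq N_0\cap n_w^{-1}N_0n_w$.
The cosets in the definition of $\cN_w$ are represented by the elements $n_w\eta$ with $\eta\in N_w(\Q)\bs N_0(\Q)$.
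Since $\Xi_H$ is left-$N_0(\A)$-invariant, unfolding gives
\[
 v_w(z,H)=\vol\{u\in N_w(\A)\bs N_0(\A)\mid n_wuz\in\Xi_H\}.
\]
Put $b\coloneqq e^{w^{-1}H}$, so that $n_wb=e^Hn_w$, and substitute $u=bu'b^{-1}$.
The condition becomes $n_wu'b^{-1}z\in\Xi_0$.
The roots occurring in $N_w\bs N_0$ are the $\beta>0$ with $w\beta<0$, and their sum with multiplicities is $\rho-w^{-1}\rho$.
The Jacobian is therefore $e^{(\rho-w^{-1}\rho)(w^{-1}H)}$, and
\[
 v_w(z,H)=e^{-(\rho-w\rho)(H)}\,v_w(b^{-1}z,0).\qedhere
\]
\end{proof}

\begin{remark}
Up to an elementary factor, the Laplace transform of $v_w(1,\cdot)$ is a spherical intertwining integral.
The earlier proofs extract the exponent $\rho-w\rho$ from the behavior of this integral near its poles; see \cite[\S3.2]{FL16}.
The uniformity in $z$ is what lets us obtain it by a change of variables.
\end{remark}

The second lemma replaces a sum over $P_0(\Q)$ by an integral.

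\begin{lemma}\label{lem:thicken}
There is a compact set $C_0\subset G(\A)^1$ containing $1$ with the following property.
Let $\phi,\phi'\ge0$ be continuous functions on $G(\A)^1$ with $\phi(yc)\le\phi'(y)$ for all $y$ and all $c\in C_0$.
Then, for every $P$, $H\in\fa_+^P$ and $x\in\Xi_H$,
\[
 \int_{[N_P]}\sum_{\gamma\in P_0(\Q)}\phi(\gamma nx)\,dn\ll e^{2\rho(H)}\int_{\Xi_H}\phi'(y)\,dy .
\]
\end{lemma}

\begin{proof}
Denote the left side by $\Theta\phi(x)$. It is left-invariant under $P_0(\Q)N_P(\A)$.
Since $e^{-H}\Omega_Pe^H$ stays in a fixed compact set, there is a compact set $C_1$, independent of $P$ and $H$, such that $\Xi_H\subset P_0(\Q)N_P(\A)e^HC_1$.
Put $C_0\coloneqq C_1^{-1}C_1$.
For every $y\in\Xi_H$ we have $x\in P_0(\Q)N_P(\A)yC_0$, and so $\Theta\phi(x)\le\Theta\phi'(y)$.
Integrate this over $y\in P_0(\Q)\bs\Xi_H$, whose volume is a constant multiple of $e^{-2\rho(H)}$.
The integration over $y$ absorbs the one over $[N_P]$, and the right side unfolds to $\int_{\Xi_H}\phi'$.
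\end{proof}

\subsection{The estimate for a cell}

The set $\tG(\Q)$ is the disjoint union of the cells $\tG_w\coloneqq\delta P_0(\Q)n_w^{-1}P_0(\Q)$.
For stable $P$, the cells with $\Delta_w\subset\Delta^P$ make up $\tP(\Q)$.
For such $w$, put
\[
 \Phi_{P,w}^C(x)\coloneqq\int_{[N_P]}\sum_{\gamma\in\tG_w}f_C(x^{-1}\gamma nx)\,dn .
\]
This function is left-$P_0(\Q)N_P(\A)$-invariant, and $|\bK_P|\le\sum_{\Delta_w\subset\Delta^P}\Phi_{P,w}^C$.

\begin{proposition}\label{prop:cell}
There is a constant $\varepsilon>0$, depending only on the fixed data, such that for stable $P$, $\Delta_w\subset\Delta^P$ and $H\in\fa_+^P$ we have
\begin{align}
 \langle\Phi_{P,w}^C\rangle_H&\ll_C\nu(f)\,e^{-\alpha(H)}\qquad(\alpha\in\Delta_w),\label{eq:cell-root}\\
 \langle\Phi_{P,w}^C\rangle_H&\ll_C\nu(f)\,e^{-\varepsilon\|H-\theta H\|}.\label{eq:cell-twist}
\end{align}
In particular,
\begin{equation}\label{eq:first}
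 \langle|\bK_P|\rangle_H\ll\nu(f)\,e^{-\varepsilon\|H-\theta H\|}\qquad(H\in\fa_+^P).
\end{equation}
\end{proposition}

\begin{proof}
Put $X\coloneqq H-\theta^{-1}H$, and let $Z$ be the largest of the numbers
\[
 0,\qquad \alpha(H)\quad(\alpha\in\Delta_w),\qquad 2\rho_\alpha(X)\quad(\alpha\in\Delta\setminus\Delta_w).
\]
Since $\|X\|=\|H-\theta H\|$, it suffices to prove
\begin{equation}\label{eq:claims}
 \langle\Phi_{P,w}^C\rangle_H\ll_C\nu(f)e^{-Z}
 \qquad\text{and}\qquad \|X\|\ll1+Z .
\end{equation}

The cell $\tG_w$ is the disjoint union of the cosets $\delta\gamma^{-1}P_0(\Q)$, with $\gamma$ running over $P_0(\Q)\bs P_0(\Q)n_wP_0(\Q)$.
Let $H_0(x)=H$ and $C'\coloneqq C_0C$.
We apply Lemma~\ref{lem:thicken} to $\phi(y)=f_C(x^{-1}\delta\gamma^{-1}y)$ for each $\gamma$, and substitute $g=x^{-1}\delta\gamma^{-1}y$.
This gives
\[
 e^{-2\rho(H)}\Phi_{P,w}^C(x)\ll\sum_\gamma\int_{\Xi_H}f_{C'}(x^{-1}\delta\gamma^{-1}y)\,dy
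 =\int_{\tG(\A)^1}f_{C'}(g)\,\cN_w(\delta^{-1}xg,H)\,dg .
\]
For $x=ule^Hk$ we have $\delta^{-1}xg=\theta^{-1}(u)z$, where $z\coloneqq\theta^{-1}(l)e^{\theta^{-1}H}\delta^{-1}kg$.
Since $\theta$ preserves the measure on $[N_0]$, it follows that
\begin{equation}\label{eq:mean}
 \langle\Phi_{P,w}^C\rangle_H\ll\int_{\tG(\A)^1}f_{C'}(g)
 \int_K\int_{M_0(\Q)\bs M_0(\A)^1}v_w(z,H)\,dl\,dk\,dg .
\end{equation}
We bound the inner double integral uniformly in $g$.
By Lemma~\ref{lem:count}, (R3) and $H\in\fa_+^P$, its integrand is $O(1)$, and it is $O(e^{-\alpha(H)})$ for each $\alpha\in\Delta_w$.
Now let $\alpha\notin\Delta_w$.
Then $n_w$ lies in the maximal parabolic subgroup defining $\rho_\alpha$, so $\rho_\alpha(H_0(\cdot))$ is left-invariant under $n_w$, $P_0(\Q)$ and $N_0(\A)$.
As $H_0(z)-H=H_0(\delta^{-1}kg)-X$, the integrand vanishes unless
\[
 2\rho_\alpha(H_0(\delta^{-1}kg))=2\rho_\alpha(X)+O(1).
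\]
By \eqref{eq:mass} and Markov's inequality, the set of such $k$ has measure $O(e^{-2\rho_\alpha(X)})$.
Thus the inner double integral in \eqref{eq:mean} is $O(e^{-Z})$, and Lemma~\ref{lem:sobolev} gives the first half of \eqref{eq:claims}.

By (R2), the forms $\alpha$ $(\alpha\in\Delta_w)$ and $\rho_\alpha$ $(\alpha\notin\Delta_w)$ are a basis of $\fa^*$ in which $\rho$ has positive coordinates.
Each of them is at most $Z+c_0$ at $X$.
This is clear for $\rho_\alpha$.
For $\alpha\in\Delta_w$ we have $\theta\alpha\in\Delta^P$, whence $\alpha(X)=\alpha(H)-(\theta\alpha)(H)\le Z+c_0$.
On the other hand $\rho(X)=0$, because $\theta$ fixes $\rho$.
The second half of \eqref{eq:claims} now follows from \eqref{eq:principle}.
\end{proof}

\section{On the difference of two kernel functions}\label{sec:difference}

In this section $P\subsetneq P'$ are stable.
Put $V\coloneqq N_P\cap M_{P'}$ and $\fv\coloneqq\Lie(V)$, so that $N_P=VN_{P'}$.

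\subsection{An algebraic property of induction}

The following is a relative form of \cite[Lemma~5.3]{Wak26}, and it is proved by the same device.

\begin{lemma}\label{lem:polynomial}
For each $\gamma\in\tP(\Q)$ there is a nonzero polynomial $F_\gamma$ on $\fv$, of degree at most $(\dim G)^2$, such that $I_{P'}(\gamma\exp Y)=I_P(\gamma\exp Y)$ for all $Y\in\fv(\Q)$ with $F_\gamma(Y)\ne0$.
\end{lemma}

\begin{proof}
Let $b\coloneqq\dim\cI_P(\gamma)$ and $U\coloneqq\cI_P(\gamma)\cap\gamma N_P$.
The geometric class of an element $z$ has dimension equal to the rank of $\Ad(z)-1$ on $\Lie(G)$.
The coset $\gamma N_P$ lies in the closure of $\cI_P(\gamma)$, and all other classes in this closure have smaller dimension.
So $z\in\gamma N_P$ belongs to $U$ if and only if some $b\times b$ minor of $\Ad(z)-1$ is nonzero, the empty minor being $1$.

Choose a point $\gamma\exp(Y_0)n_0\in U$ with $Y_0\in\fv(\Q)$ and $n_0\in N_{P'}(\Q)$, and choose such a minor that is nonzero there.
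Let $F_\gamma(Y)$ be its value at $\gamma\exp(Y)n_0$.
The degree bound holds because $\ad Y$ is nilpotent.
If $F_\gamma(Y)\neq0$, then $U\cap\gamma\exp(Y)N_{P'}$ is a nonempty open subset of $\gamma\exp(Y)N_{P'}$.
Its rational points belong both to $I_{P'}(\gamma\exp Y)$ and to $I_P(\gamma)=I_P(\gamma\exp Y)$, so these classes coincide.
\end{proof}

\subsection{The estimate for a difference}

Fix a cocharacter $\lambda$ of $T_0$ and an integer $s_1\ge0$ such that $1\le\langle\beta,\lambda\rangle\le s_1$ for all positive roots $\beta$.

\begin{proposition}\label{prop:difference}
Let $H\in\fa_+^{P'}$ and $t\coloneqq\min_{\alpha\in\Delta^{P'}\setminus\Delta^P}\alpha(H)$. Then
\[
 \langle|\bK_{P'}-\bK_P|\rangle_H\ll L^{s_1}\nu(f)\,e^{-t}.
\]
\end{proposition}

\begin{proof}
If $e^t<L^{s_1}$, this follows from \eqref{eq:first}.
Assume $e^t\ge L^{s_1}$.
We show that for a sufficiently large fixed compact set $C$, and all $x$ of height $H$,
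\begin{equation}\label{eq:pointwise}
 |\bK_{P'}(x)-\bK_P(x)|\ll
 \sum_{\substack{\Delta_w\subset\Delta^{P'}\\\Delta_w\not\subset\Delta^P}}\Phi_{P',w}^C(x)
 +L^{s_1}e^{-t}\sum_{\Delta_w\subset\Delta^P}\Phi_{P',w}^C(x).
\end{equation}
The proposition then follows by applying \eqref{eq:cell-root} to the first sum and \eqref{eq:cell-twist} to the second.

Both sides of \eqref{eq:pointwise} are left-$P_0(\Q)N_{P'}(\A)$-invariant, so we may take $x\in\Omega_{P'}e^HK$.
Then the finite component $x_f$ lies in a fixed compact set.
The elements of $\Omega_{P'}$ normalize $V(\A)$, and each root in $\fv$ is a sum of elements of $\Delta^{P'}$, at least one of which is outside $\Delta^P$.
Hence
\begin{equation}\label{eq:contract}
 \|\Ad(x_\infty^{-1})Y\|\ll e^{-t}\|Y\|\qquad(Y\in\fv(\R)).
\end{equation}
For a function $\phi$ on $\tG(\A)^1$, write $\phi[\gamma]\coloneqq\int_{N_{P'}(\A)}\phi(x^{-1}\gamma nx)\,dn$.
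A change of variables gives
\begin{equation}\label{eq:shift}
 \phi[\gamma v]=\int_{N_{P'}(\A)}\phi\bigl(x^{-1}\gamma nx\cdot x^{-1}vx\bigr)\,dn\qquad(v\in V(\A)).
\end{equation}
Put $\Gamma\coloneqq\tM_P(\Q)V(\Q)=\tP(\Q)\cap\tM_{P'}(\Q)$ and $\Gamma'\coloneqq\{\gamma\in\Gamma\mid I_{P'}(\gamma)\ne I_P(\gamma)\}$.
For any fundamental domain $D$ of $V(\Q)\bs V(\A)$,
\[
 \bK_{P'}(x)=\sum_{\gamma\in\tM_{P'}(\Q)}\mathbf e(I_{P'}(\gamma))\,f[\gamma],\qquad
 \bK_P(x)=\sum_{\gamma\in\Gamma}\mathbf e(I_P(\gamma))\int_Df[\gamma v]\,dv .
\]
Therefore $|\bK_{P'}(x)-\bK_P(x)|\le\Sigma_1+\Sigma_2+2\Sigma_3$, where
\[
 \Sigma_1\coloneqq\sum_{\gamma\in\tM_{P'}(\Q)\setminus\Gamma}|f|[\gamma],\qquad
 \Sigma_2\coloneqq\sum_{\gamma\in\Gamma}\int_D\bigl|f[\gamma v]-f[\gamma]\bigr|\,dv,\qquad
 \Sigma_3\coloneqq\sum_{\gamma\in\Gamma'}|f|[\gamma].
\]
The first sum in \eqref{eq:pointwise} is at least $\Sigma_1$, and the second equals $\Sigma\coloneqq\sum_{\gamma\in\Gamma}f_C[\gamma]$.
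It remains to prove $\Sigma_2\ll L^{s_1}e^{-t}\Sigma$ for a suitable $D$, and $\Sigma_3\ll e^{-t}\Sigma$.

\smallskip
\emph{The sum $\Sigma_2$.}
Fix a relatively compact fundamental domain $D_1$, and take $D\coloneqq\lambda(q)D_1\lambda(q)^{-1}$ for a positive integer $q$.
This is a fundamental domain because $\lambda(q)$ is rational.
The eigenvalues of $\Ad\lambda(q)$ on $\fv$ are among $q,q^2,\dots,q^{s_1}$.
So every $v\in D$ has the form $\exp(Y_\infty)\exp(qY_f)$, where $\|Y_\infty\|\ll q^{s_1}$ and $Y_f$ lies in a compact subset of $\fv(\A_f)$ independent of $q$.
The nilpotent endomorphisms $A\coloneqq\iota(\Ad(x_f^{-1})Y_f)$ range over a fixed compact set.
Hence there is a fixed integer $q_0\ge1$ with $q_0A^j/j!\in\End(\widehat\Lambda)$ for all $j\ge1$.
We choose $q\coloneqq q_0L$, so that $\exp(\pm qA)\in1+L\End(\widehat\Lambda)$.
Together with \eqref{eq:contract}, this shows that
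\[
 x^{-1}vx\in\exp(Y)K(L),\qquad Y\in\Lie(G(\R)^1),\qquad \|Y\|\ll L^{s_1}e^{-t}\le1 .
\]
For large $C$ and all $g$, we obtain
\[
 |f(gx^{-1}vx)-f(g)|\le\int_0^1|(f*Y)(g\exp(hY))|\,dh\ll L^{s_1}e^{-t}f_C(g).
\]
By \eqref{eq:shift}, $\Sigma_2\ll L^{s_1}e^{-t}\Sigma$.

\smallskip
\emph{The sum $\Sigma_3$.}
Fix a $\Q$-basis of $\fv$, and let $\cY$ be the set of vectors whose coordinates are integers in $[-e^t,e^t]$.
By \eqref{eq:contract}, the elements $x^{-1}\exp(Y)x$ with $Y\in\cY$ lie in a fixed compact set, which we include in $C$.
Then \eqref{eq:shift} gives $|f|[\gamma\exp Y]\le f_C[\gamma]$.
By the Schwartz--Zippel lemma \cite{Sch80}, a nonzero polynomial of degree $d$ vanishes on at most a proportion $d/n$ of a grid with $n$ values in each coordinate.
Here $n\ge e^t$.
So Lemma~\ref{lem:polynomial} shows that, for each $\gamma\in\Gamma$, the proportion of $Y\in\cY$ with $\gamma\exp Y\in\Gamma'$ is at most $(\dim G)^2e^{-t}$.
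Right multiplication by $\exp Y$ permutes $\Gamma$, and therefore
\[
 \Sigma_3=\frac1{\#\cY}\sum_{Y\in\cY}\ \sum_{\substack{\gamma\in\Gamma\\\gamma\exp Y\in\Gamma'}}|f|[\gamma\exp Y]
 \le(\dim G)^2e^{-t}\,\Sigma .\qedhere
\]
\end{proof}

\section{On the continuity of the geometric expansions}\label{sec:main}

\subsection{The main theorem}

Let $J^{T,\tG}(f)$, $J_\fo^{T,\tG}(f)$ and $M_\fo^T(f)$ be the integrals of $k^T$, $k_\fo^T$ and $m_\fo^T$ over $G(\Q)\bs G(\A)^1$.
Recall that $m=\dim G(\R)^1+1$, and put $r\coloneqq\dim\fa$ and $s\coloneqq s_0+s_1$.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ for which the following statements are true, whatever the open compact subgroup $K_0\subset G(\A_f)$ and the function $f\in\cC(\tG(\A)^1;K_0)$.
\begin{enumerate}[(1)]
\item If $d(T)>d_0$, then
\[
 \sum_{\fo\in\cO}\int_{G(\Q)\bs G(\A)^1}\bigl(|k_\fo^T(x,f)|+|m_\fo^T(x,f)|\bigr)\,dx
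 \le c\level(K_0)^s(1+\|T\|)^r\|f\|_m .
\]
Thus all the integrals above converge absolutely, and $J^{T,\tG}(f)=\sum_{\fo\in\cO}J_\fo^{T,\tG}(f)$.
\item On the region $d(T)>d_0$, the functions $J_\fo^{T,\tG}(f)$ and $J^{T,\tG}(f)$ are polynomials in $T$ of degree at most $a_{P_0}^G\le r$, and their coefficients depend linearly and continuously on $f$.
For each monomial of a fixed basis, the absolute values of the corresponding coefficients of the $J_\fo^{T,\tG}(f)$ have sum at most $c\level(K_0)^s\|f\|_m$.
\item If $d(T)>d_0$, then
\begin{align*}
 \sum_{\fo\in\cO}|J_\fo^{T,\tG}(f)-M_\fo^T(f)|
 &\le\sum_{\fo\in\cO}\int_{G(\Q)\bs G(\A)^1}|k_\fo^T(x,f)-m_\fo^T(x,f)|\,dx\\
 &\le c\level(K_0)^s(1+\|T\|)^re^{-d(T)}\|f\|_m .
\end{align*}
\end{enumerate}
The same statements hold with the coarse classes in place of $\cO$.
\end{theorem}

The coarse case follows from the refined case by the triangle inequality, so we treat only the latter.

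\subsection{Proof of Theorem~\ref{thm:main} (1) and (3)}

Let $S$ be stable, and let $Q\subset R\subset S$ satisfy $Q^+\subset R^-$.
Put
\[
 \mu(H)\coloneqq\max_{\omega\subset\Delta^{R^-}\setminus\Delta^{Q^+}}\ \min_{\alpha\in\omega}\alpha(H),
\]
with $\mu\coloneqq0$ if $Q^+=R^-$.
Let $\chi_S(H)$ be $1$ if $H_{\tS}$ lies in a fixed cube of volume one in $\fa_{\tS}^{\tG}$, and $0$ otherwise.
In particular, $\chi_G=1$.
Define
\[
 \cD\coloneqq\{H\in\fa_+^Q\mid\varpi_\alpha^Q(H-T)\le0\ \ (\alpha\in\Delta^Q),\quad
 \tsigma_Q^{R,S}(H-T)=\chi_S(H)=1\}.
\]
The next lemma is of a familiar kind; compare \cite[\S7]{Art78} and \cite[\S2.11]{LW13}.

\begin{lemma}\label{lem:region}
Let $H\in\cD$. Then $\alpha(H)>d(T)$ for all $\alpha\in\Delta^R\setminus\Delta^Q$, and
\[
 \|H\|\ll Z\coloneqq1+\|T\|+\|H-\theta H\|+\mu(H).
\]
\end{lemma}

\begin{proof}
The vector $(H-T)^Q$ is a nonpositive combination of the coroots of $\Delta^Q$.
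By (R1), $\alpha(H-T)\ge\alpha((H-T)_Q)>0$ for $\alpha\in\Delta^R\setminus\Delta^Q$.
This proves the first assertion and shows that $\mu(H)\ge0$.

The numbers $\alpha(H)$ with $\alpha\in\Delta^Q$ are bounded below, and their positive combination $\sum_{\alpha\in\Delta^Q}\varpi_\alpha^Q(H)$ is at most $O(\|T\|)$.
Applying \eqref{eq:principle} to their negatives, we get $\|H^Q\|\ll Z$.
For $\alpha\in\Delta^S\setminus\Delta^R$, the condition $\alpha((H-T)_Q)\le0$ then gives $\alpha(H)\le O(Z)$.

The values $\alpha(H)$ on a single orbit $\omega\subset\Delta^S$ differ from one another by $O(\|H-\theta H\|)$.
There are three cases.
\begin{itemize}
\item If $\omega\subset\Delta^{Q^+}$, then $\omega$ meets $\Delta^Q$, so these values are $O(Z)$.
\item If $\omega\subset\Delta^{R^-}\setminus\Delta^{Q^+}$, then their minimum lies in $[0,\mu(H)]$, so they are $O(Z)$.
\item If $\omega\subset\Delta^S\setminus\Delta^{R^-}$, then $\omega$ meets $\Delta^S\setminus\Delta^R$, so they are bounded above by $O(Z)$.
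\end{itemize}
Thus $\alpha(H)\le O(Z)$ for all $\alpha\in\Delta^S$.
In the third case we also have $\varpi_\omega^S(H)>\varpi_\omega^S(T)$, so (R1) and \eqref{eq:principle} give $\alpha(H)=O(Z)$ for $\alpha\in\omega$.
Hence $\|H^S\|\ll Z$.
Finally, $\|H_S\|\ll\|H_{\tS}\|+\|H-\theta H\|\ll Z$.
\end{proof}

\begin{proposition}\label{prop:integral}
Put $Z_0\coloneqq0$ if $Q^+=R^-$, and $Z_0\coloneqq d(T)$ otherwise. Then
\[
 \int_{S(\Q)\bs G(\A)^1}\chi_S(H_0(x))\,|\bB_{Q,R,S}^T(x)|\,dx\ll L^s\|f\|_m(1+\|T\|)^re^{-Z_0}.
\]
\end{proposition}

\begin{proof}
We unfold the sum over $\xi$ and apply \eqref{eq:siegel} to $Q$.
This bounds the left side by $\int_\cD\langle|\bK_{Q,R,S}|\rangle_H\,dH$.
By Lemma~\ref{lem:region}, $\cD\subset\fa_+^R$.
So \eqref{eq:first} and Proposition~\ref{prop:difference} apply on $\cD$ to all the stable parabolic subgroups contained in $R$.

We first apply \eqref{eq:first} to each term of $\bK_{Q,R,S}$.
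If $Q^+\ne R^-$, we get a second bound as follows.
Let $\omega$ be an orbit attaining the maximum in $\mu(H)$.
The terms of $\bK_{Q,R,S}$ fall into pairs $\pm(\bK_{P'}-\bK_P)$ with $\Delta^{P'}=\Delta^P\sqcup\omega$, and we apply Proposition~\ref{prop:difference} to each pair.
The better of the two bounds is
\[
 \langle|\bK_{Q,R,S}|\rangle_H\ll L^s\|f\|_m\,e^{-Z_1(H)},\qquad
 Z_1(H)\coloneqq\max\{\varepsilon\|H-\theta H\|,\ \mu(H)\}.
\]
On $\cD$, Lemma~\ref{lem:region} gives $Z_1(H)\ge Z_0$ and $\|H\|\ll1+\|T\|+Z_1(H)$.
Since $Z_0\ll\|T\|$, the part of $\cD$ where $j\le Z_1(H)-Z_0<j+1$ has volume $O((1+\|T\|+j)^r)$.
Therefore
\[
 \int_\cD e^{-Z_1(H)}\,dH\ll\sum_{j\ge0}e^{-Z_0-j}(1+\|T\|+j)^r\ll(1+\|T\|)^re^{-Z_0}.\qedhere
\]
\end{proof}

Now take $S=G$.
By \eqref{eq:decomposition}, summing Proposition~\ref{prop:integral} over all pairs $(Q,R)$ proves (1).
The difference $(k_\fo^T-m_\fo^T)_{\fo\in\cO}$ is the sum of the $\bB_{Q,R,G}^T$ with $Q^+\subsetneq R^-$, so summing over these pairs proves (3).

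\subsection{Proof of Theorem~\ref{thm:main} (2)}

We use a one-variable form of Arthur's argument \cite[\S2]{Art81}.
For stable $S$, let $\cX_S$ be the product $(1-\theta)\fa_S^G\times M_S(\Q)\bs M_S(\A)^1\times K$, whose point $(Y',l,k)$ stands for $y=e^{Y'}lk$.
Note that $H_0(e^Yy)_{\tS}=Y$ for $Y\in\fa_{\tS}^{\tG}$, and that $\rho(Y')=0$.
For a suitably normalized product measure on $\cX_S$, the Iwasawa decomposition gives
\begin{equation}\label{eq:iwasawa}
 \int_{S(\Q)\bs G(\A)^1}\Phi(x)\,dx=\int_{\fa_{\tS}^{\tG}}e^{-2\rho(Y)}\int_{\cX_S}\Phi(e^Yy)\,dy\,dY
\end{equation}
for left-$S(\Q)N_S(\A)$-invariant $\Phi$.
If $Y\in\fa_{\tS}^{\tG}$, then $e^Y$ commutes with $M_S$ and with $\delta$.
A change of variables in $N_P(\A)$ therefore shows that $\bk_S^T(e^Yx)=e^{2\rho(Y)}\bk_S^T(x)$.
Hence we may define
\[
 \bJ_S(T)\coloneqq\int_{\cX_S}\bk_S^T(y)\,dy=\int_{S(\Q)\bs G(\A)^1}\chi_S(H_0(x))\,\bk_S^T(x)\,dx\ \in\ell^1(\cO).
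\]
The same equality holds with $|\bk_S^T|$ in place of $\bk_S^T$.
By Proposition~\ref{prop:integral}, the resulting integrals are finite and locally bounded in $T$.

We claim that each component of $\bJ_S$ is a polynomial of degree at most $a_{P_0}^S$ on the convex open set $d(T)>d_0$.
We argue by induction on $S$; for $S=P_0$, the function $\bJ_S$ is constant.
Let $\omega\subset\Delta^S$, define $S'$ by $\Delta^{S'}=\Delta^S\setminus\omega$, and put $T_t\coloneqq T+t\omega^\vee$.
Take $h>0$ with $d(T_h)>d_0$.
Replacing $T$ by $T_h$ does not change the terms of $\bk_S^T$ with $P\not\subset S'$.
For $P\subset S'$, we have
\[
 \htau_{\tP}^{\tS}(H-T)-\htau_{\tP}^{\tS}(H-T_h)
 =\mathbf 1_{(0,h]}(t)\,\htau_{\tP}^{\tS'}(H-T_t),\qquad t\coloneqq\varpi_\omega^S(H-T).
\]
Indeed, for an orbit $\omega'\subset\Delta^{S'}$, the form $\varpi_{\omega'}^S-\varpi_{\omega'}^{S'}$ is a multiple of $\varpi_\omega^S$, which vanishes at $H-T_t$.
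Thus $\varpi_{\omega'}^S(H-T)=\varpi_{\omega'}^S(H-T_t)=\varpi_{\omega'}^{S'}(H-T_t)$.

Put $t(x)\coloneqq\varpi_\omega^S(H_0(x)-T)$, which depends on $x$ only through $H_0(x)_{\tS'}$.
Since $a_P^S=a_P^{S'}+1$, we obtain
\[
 \bk_S^{T_h}(x)-\bk_S^T(x)=\sum_{\xi\in S'(\Q)\bs S(\Q)}\mathbf 1_{(0,h]}(t(\xi x))\,\bk_{S'}^{T_{t(\xi x)}}(\xi x).
\]
Multiply by $\chi_S(H_0(x))$, integrate, unfold, and apply \eqref{eq:iwasawa} to $S'$.
These steps are justified by the local boundedness noted above.
The map $Y\mapsto(Y_{\tS},\varpi_\omega^S(Y))$ is an isomorphism from $\fa_{\tS'}^{\tG}$ to $\fa_{\tS}^{\tG}\times\R$, so
\[
 \bJ_S(T+h\omega^\vee)-\bJ_S(T)=c_{S,\omega}\int_0^h\bJ_{S'}(T+t\omega^\vee)\,dt
\]
for a constant $c_{S,\omega}$.
By induction, the derivative of each component of $\bJ_S$ in the direction $\omega^\vee$ is a polynomial of degree less than $a_{P_0}^S$.
Moreover, $\bJ_S$ is constant along the common kernel of the forms $\varpi_\omega^S$, and this kernel spans $\fa$ together with the vectors $\omega^\vee$.
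The claim follows.

For $S=G$, the components of $\bJ_G(T)$ are the $J_\fo^{T,\tG}(f)$.
We conclude by interpolation, as in \cite[\S4.4]{Wak26}.
Each coefficient of a polynomial of degree at most $r$ is a fixed linear combination of its values at finitely many fixed points with $d(T)>d_0$.
Applying (1) at these points gives the continuity of the coefficients and the bound for their sum.
Summation over $\fo$ gives the assertion for $J^{T,\tG}(f)$, and Theorem~\ref{thm:main} is proved.
\qed

\end{document}
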